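\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}

\title{Very Dense Random Graphs Are Chromatic-Choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Krivelevich and Sudakov suggested in 1999 that the choice number of $G(n,p)$ might be exactly its chromatic number. Wang and Zeng recently showed that the ratio of the two parameters tends to one. We prove that, with high probability,
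\[
\ch(G(n,p))=\chi(G(n,p))
\]
when $p=1-Cn^{-c}$, for any constants $C,c>0$. More generally, equality holds throughout the range in which the independence number is bounded, except possibly in windows of polylogarithmic relative width that end at the clique-factor thresholds of the complement.

The proof has two parts. The first is a deterministic theorem of Ohba type, which gives exact equality for graphs whose colour classes may have any bounded size. The second shows that a very dense random graph has an optimal colouring in which linearly many classes can be rebuilt, almost without loss, after any small set of vertices is deleted.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that each vertex $v$ of a graph $G$ is given a list $L(v)$ of colours. An \emph{$L$-colouring} is a proper colouring in which every vertex takes a colour from its own list. The \emph{choice number} $\ch(G)$ is the smallest $k$ such that an $L$-colouring exists whenever all lists have size $k$. Identical lists show that $\ch(G)\ge\chi(G)$, and $G$ is \emph{chromatic-choosable} if equality holds. Erd\H{o}s, Rubin and Taylor~\cite{ERT} observed that the difference is unbounded even for bipartite graphs. The best-known sufficient condition for equality was conjectured by Ohba~\cite{Ohba} and proved by Noel, Reed and Wu~\cite{NRW}: it is enough that $G$ has at most $2\chi(G)+1$ vertices.

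For random graphs the two parameters are close. Kahn showed that their ratio tends to one for $G(n,1/2)$; see~\cite{Alon}. Alon, Krivelevich and Sudakov~\cite{AKS} conjectured that the same is true whenever $np\to\infty$. After partial results in~\cite{Kri,KV,KSVW}, this was proved by Wang and Zeng~\cite{WZ}. Alon, Krivelevich and Sudakov also raised a stronger possibility, which is the first of the open problems listed in~\cite{WZ}.

\begin{question}[\cite{AKS,WZ}]\label{q:aks}
Let $np\to\infty$. Is $G(n,p)$ chromatic-choosable with high probability?
\end{question}

Write $q=1-p$. The theorem of Noel, Reed and Wu gives a positive answer when $q\le(1-\varepsilon)(\log n)/n$, because the chromatic number is then at least $n/2$. For polynomially larger $q$, the best published estimates that we know leave a polynomial gap. Guo and Wang~\cite{GW}, who extended the theorem of Wang and Zeng to online list colouring, bound the difference by
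\[
O\bigl(n^{1-1/(2s+2)}(\log n)^{1/(2s-2)}\bigr)
\]
when $q=\Theta(n^{-2/(s+1)})$ and $s\ge2$. We answer Question~\ref{q:aks} in almost all of the range where the independence number is bounded.

\begin{theorem}\label{thm:main}
Fix an integer $s\ge1$, and let $q=1-p$ satisfy $q=O(n^{-2/(s+1)})$. If $s=2$, assume that $nq\to\infty$. If $s\ge3$, assume that $n^{s-1}q^{\binom s2}/\log n\to\infty$. Then, with high probability,
\[
\ch(G(n,p))=\chi(G(n,p)).
\]
\end{theorem}

In particular, equality holds for $q=Cn^{-c}$ with any constants $C,c>0$, and for every $q=O(n^{-2/3})$. Passing to subsequences shows that the only densities $q\le n^{-\Omega(1)}$ left out are those with
\begin{equation}\label{eq:windows}
n^{-2/r}\ll q=O\Bigl(n^{-2/r}(\log n)^{1/\binom r2}\Bigr)
\qquad\text{for some integer }r\ge3.
\end{equation}
The right-hand side is the threshold for a $K_r$-factor in the complement~\cite{JKV}. We do not settle these windows, and our method does not treat unbounded independence number. Theorem~\ref{thm:main} is therefore a partial answer to Question~\ref{q:aks}.

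The graphs in Theorem~\ref{thm:main} have at least $(s-o(1))\chi$ vertices, so for $s\ge3$ they are far outside the range of Ohba's condition. We handle them with the following deterministic result.

\begin{theorem}\label{thm:exact}
For all integers $s,B\ge1$ and every $\beta\in(0,1)$, there are $\delta>0$ and $n_0$ with the following property. Let $G$ be a graph on $n\ge n_0$ vertices with $\alpha(G)\le B$. Fix a proper colouring of $G$ with $k$ classes, and let $F$ be the union of $k_F$ of these classes, each of size at most $s$. Suppose that
\begin{enumerate}[(a)]
\item at most $\delta n$ vertices lie in classes of size greater than $s+1$;
\item any set of more than $\delta n$ vertices contains an independent $s$-set;
\item $|F|\ge\beta n$;
\item either $s\le2$, or $\chi(G[F\setminus X])\le k_F-(1-\delta)t$ for every integer $t\ge1$ and every $X\subseteq F$ with $|X|=st\le\beta n$.
\end{enumerate}
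Then $\ch(G)\le k$.
\end{theorem}

Under conditions of type (a) and (b), Wang and Zeng~\cite[Theorem~1.3]{WZ} obtained $\ch(G)\le k+\varepsilon n$. Conditions (c) and (d) remove the error term entirely.

The case $s=2$ already goes beyond Ohba's range. If $\alpha(G)\le3$ and $n\le(3-\varepsilon)\chi(G)$, then an optimal colouring has at least $\varepsilon n/6$ classes of size at most two. Hence every large such graph with no clique on more than $\delta n$ vertices is chromatic-choosable, where $\delta=\delta(\varepsilon)>0$.

To apply Theorem~\ref{thm:exact} we need the exact structure of an optimal colouring. Surya and Warnke~\cite{SW} predicted that a near-optimal colouring uses as many independent $(s+1)$-sets as possible and covers almost all other vertices by independent $s$-sets. Yan confirmed this for $s=2$ in~\cite{Yan1}. For $s\ge3$ and $q=o(n^{-2/(s+1)})$, he confirmed it in~\cite{Yan2} with $o(\sqrt n)$ vertices left over. We need a version with no leftover, which also survives vertex deletions as in (d).

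\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:flexible} constructs the optimal colouring of the random graph, and Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}. The two are combined in Section~\ref{sec:proof}.

\section{Proof overview}\label{sec:overview}

An exact result must deal with lists that differ only slightly from identical ones, where there are just a few extra colours to exploit. We show that lists which are short of $j$ widely available colours always offer enough other colours to cover slightly more than $j$ classes' worth of vertices. Condition (d) converts this into a saving of $j$ classes.

\medskip
\noindent\textbf{Flexible optimal colourings.}
Let $H$ be the complement of $G(n,p)$, so that colour classes are cliques of $H$. We first reveal all cliques of $H$ with more than $s$ vertices and choose the best packing of them. This gives a lower bound for $\chi$, which is attained if the remaining vertices can be tiled by $s$-cliques.

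The difficulty is that the remaining set depends on $H$, and that we have conditioned on the absence of further large cliques, an event that may be exponentially unlikely. We adapt a coupling of Riordan~\cite{Riordan} to show that, under this conditioning, the $s$-cliques of $H$ still contain a binomial random hypergraph of degree $\omega(\log n)$. The fragment method of Park and Pham~\cite{PP} then gives matchings in this hypergraph. The failure probability is small enough for a union bound over all deleted sets $X$.

\medskip
\noindent\textbf{Exact list colourings.}
We begin with a reduction of Reed and Sudakov~\cite{RS}, also used in~\cite{WZ}: a class whose vertices share a colour is coloured and removed. We apply it only outside $F$. Next we call a colour \emph{popular} if it appears on almost all of $F$, and \emph{rare} otherwise.

If many vertices have many rare colours, then there is a fractional assignment of vertices to colours in which every colour has load bounded away from $s$. This slack pays for the error in the partial colouring lemma of Wang and Zeng.

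Otherwise the number of popular colours falls short of the number of remaining classes by at most a small amount $j$. We use rare colours on a small set $X\subseteq F$ and rebuild $F\setminus X$ with $j$ fewer classes. The vertices with many rare colours are coloured individually. Hall's theorem then assigns popular colours to what is left.

\section{Flexible optimal colourings}\label{sec:flexible}

Throughout this section, $G=G(n,p)$ and $H=G(n,q)$ is its complement. Implicit constants may depend on $s$ and on the constant in the bound $q=O(n^{-2/(s+1)})$.

\begin{proposition}\label{prop:flexible}
Let $s\ge3$, and let $q$ satisfy the hypotheses of Theorem~\ref{thm:main}. There is $\beta>0$ such that, for every fixed $\delta>0$, the following holds with high probability. The graph $G$ has a colouring with $\chi(G)$ classes, and a union $F$ of classes of size $s$, that satisfy conditions (c) and (d) of Theorem~\ref{thm:exact}.
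\end{proposition}

\subsection{Large cliques}

Let $\cK$ be the family of $(s+1)$-cliques of $H$. Let $J$ be the graph on $[n]$ formed by their edges, and let $I$ be the set of isolated vertices of $J$. Put $\Delta=n^{1/(10s^2)}$. For $1\le i\le s+1$, the upper bound on $q$ gives
\begin{equation}\label{eq:extension}
n^{s+1-i}q^{\binom{s+1}2-\binom i2}
=O\bigl(n^{-(s+1-i)(i-1)/(s+1)}\bigr).
\end{equation}

\begin{lemma}\label{lem:large}
Let $s\ge1$ and $q=O(n^{-2/(s+1)})$. There is $\beta>0$ such that, with high probability,
\begin{enumerate}[(i)]
\item $H$ has no $K_{s+3}$ and at most $\log n$ copies of $K_{s+2}$;
\item $|I|\ge3\beta n$;
\item $J$ has maximum degree at most $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expected numbers of copies of $K_{s+3}$ and $K_{s+2}$ are $o(1)$ and $O(1)$, respectively. This gives (i).

Let $Y_v$ count the members of $\cK$ containing $v$, and put $\mu=\E Y_v=O(1)$. Harris's inequality gives $\Prob(v\in I)\ge e^{-\mu-o(1)}$. For $u\ne v$, the expected number of members of $\cK$ containing $u$ or $v$ is $2\mu-o(1)$. By~\eqref{eq:extension} with $2\le i\le s$, the expected number of pairs of such cliques that share an edge is $o(1)$. Janson's inequality (see~\cite{JLR}) therefore gives $\Prob(u,v\in I)\le e^{-2\mu+o(1)}$. Hence $|I|$ has mean $\Omega(n)$ and variance $o(n^2)$, which proves (ii).

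For (iii), fix an integer $m$ and expand $\E Y_v^m$ by choosing $m$ cliques through $v$ one at a time. Each has some number $i\ge1$ of vertices in common with the union of $\{v\}$ and the earlier cliques. By~\eqref{eq:extension} it contributes a factor $O_m(1)$. Thus $\E Y_v^m=O_m(1)$. Taking $m>10s^2$, Markov's inequality gives $\Prob(Y_v>\Delta/s)=o(1/n)$, and (iii) follows.
\end{proof}

All three properties depend only on $\cK$. We call $\cK$ \emph{typical} if they hold.

\subsection{A conditional coupling}

For the rest of the section, let $s\ge3$ and assume the hypotheses of Theorem~\ref{thm:main}. Call an $s$-set \emph{admissible} if any two of its vertices are at distance greater than $s$ in $J$. Put
\[
q_s=q^{\binom s2},\qquad
\Lambda=\min\{n^{s-1}q_s/8,\ \log^2n\},\qquad
\pi=\Lambda n^{1-s},\qquad
\theta=2\pi/q_s.
\]
Then $\Lambda/\log n\to\infty$ and $\theta\le1/4$. Given $\cK$, let $\cH$ be the random hypergraph that contains each admissible set independently with probability $\pi$.

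\begin{lemma}\label{lem:coupling}
Condition on a typical value of $\cK$. Then $H$ and $\cH$ can be coupled so that every member of $\cH$ is a clique of $H$ with probability $1-o(1)$, uniformly in $\cK$.
\end{lemma}

The proof follows the testing procedure of Riordan~\cite{Riordan}, including his use of hidden coins for triangles. What we add is the conditioning on $\cK$. We first record the local structure of $\cH$. A pair of vertices is \emph{covered} if it lies in a member of $\cH$.

\begin{lemma}\label{lem:local}
For typical $\cK$, the following hold with high probability.
\begin{enumerate}[(i)]
\item $\cH$ has maximum degree at most $2\log^2n$.
\item If every pair in an $(s+1)$-set $S$ is covered or is an edge of $J$, then $S\in\cK$.
\item For each $T\in\cH$, at most one $s$-set $S\notin\cH$ has $|S\cap T|\ge2$ and all its pairs covered.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the Chernoff bound. For a vertex set $W$, let $c(W)$ be the number of components of $J[W]$, and put
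\[
w(W)=\sum_{T\in\cH}\max\{|T\cap W|-1,0\}.
\]
We claim that, with high probability,
\begin{equation}\label{eq:sparse}
w(W)\le c(W)\qquad\text{whenever }|W|\le s+2.
\end{equation}
There are $O(n^c\Delta^{s+2})$ such sets $W$ with $c(W)=c$. If $w(W)>c$, then some $m\le c+1$ members of $\cH$ meet $W$ in $a_1,\dots,a_m\ge2$ vertices, where $\sum_i(a_i-1)\ge c+1$. For given $a_1,\dots,a_m$, this has probability
\[
O\Bigl(\prod_i n^{s-a_i}\pi\Bigr)=O(\Lambda^{s+3}n^{-c-1}).
\]
A union bound proves~\eqref{eq:sparse}, which we assume from now on.

\begin{claim}\label{clm:covered}
If $4\le|W|\le s+1$ and all pairs of $W$ are covered, then $W$ lies in a member of $\cH$.
\end{claim}

\begin{proof}
Suppose not. If some $T\in\cH$ meets $W$ in at least three vertices, choose $v\in W\setminus T$. The members containing $v$ contribute at least $|W|-1$ to $w(W)$, and $T$ contributes at least two more. If there is no such $T$, then $w(W)\ge\binom{|W|}2$. In both cases $w(W)>|W|$, contrary to~\eqref{eq:sparse}.
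\end{proof}

Let $S$ be as in (ii). By the claim, $J[S]$ has a component $C$ with $|C|\ge2$. No admissible set contains two vertices of $C$. If $C=S$, it follows that all pairs of $S$ are edges of $J$, so $S\in\cK$. Otherwise put $d=|S\setminus C|\ge1$. For each $x\in C$, the members of $\cH$ containing $x$ contribute at least $d$ to $w(S)$, and different vertices of $C$ use different members. Since $|C|+d\ge4$, we get
\[
w(S)\ge|C|d\ge d+2>c(S),
\]
a contradiction. This proves (ii).

For $s\ge4$, part (iii) follows at once from the claim. Let $s=3$, and suppose there are two such sets, with vertices $x$ and $x'$ outside $T$. If $x=x'$, then all pairs of $T\cup\{x\}$ are covered, contrary to the claim. Otherwise let $W=T\cup\{x,x'\}$. At least four pairs between $T$ and $\{x,x'\}$ are covered. A triple that covers $a\ge1$ such pairs contributes $a$ to $w(W)$, and $T$ itself contributes two. Thus $w(W)\ge6>|W|$, again a contradiction.
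\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
Give each admissible set $T$ an independent uniform variable $\xi_T\in[0,1]$.

\smallskip
\noindent\textbf{Step 1: Constructing the hypergraph.}
Process the admissible sets in a fixed order. When $T$ is reached, let $p_T$ be the conditional probability that $T$ is a clique of $H$, given $\cK$ and the earlier decisions.

If $p_T\ge q_s/2$, put $\theta_T=\pi/p_T\le\theta$ and \emph{test} the event
\[
A_T=\{T\text{ is a clique of }H\text{ and }\xi_T\le\theta_T\}.
\]
Include $T$ in $\cH$ exactly when $A_T$ holds. We reveal only whether $A_T$ holds. If $p_T<q_s/2$, call the step \emph{bad}, and include $T$ exactly when $\xi_T\le\pi$.

In either case $T$ is included with conditional probability $\pi$, so $\cH$ has the required distribution. It suffices to show that no set is included at a bad step when the final $\cH$ has the properties in Lemma~\ref{lem:local}. Suppose that $T$ is the first set so included.

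\smallskip
\noindent\textbf{Step 2: A lower bound for $p_T$.}
Let $\Gamma_0$ be the union of $J$ and the complete graphs on the earlier members of $\cH$. Let $\Gamma$ be obtained from $\Gamma_0$ by adding all pairs of $T$. The information available before this step says that $\Gamma_0\subseteq H$ and that none of the following \emph{forbidden} events occurs:
\begin{itemize}
\item $S$ is a clique of $H$, for an $(s+1)$-set $S\notin\cK$;
\item $A_S$, for an $s$-set $S$ whose test was negative.
\end{itemize}
All other information concerns variables $\xi_S$ that appear in none of these events.

Work in the product space in which the edges of $\Gamma_0$ are present. The forbidden events are increasing in the remaining edges and in the indicators of $\{\xi_S\le\theta_S\}$. Let $A$ be the event that $T$ is a clique. Let $D_1$ be the event that no forbidden event involving a pair of $\Gamma\setminus\Gamma_0$ occurs, and let $D_0$ be the event that none of the others occurs. Since $A$ and $D_0$ are independent,
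\[
p_T=\Prob(A\mid D_0\cap D_1)\ge\Prob(A\cap D_1\mid D_0)
\ge q_s\,\Prob(D_1\mid A\cap D_0).
\]
Conditioning on $A$ leaves a product measure. By Harris's inequality, conditioning further on $D_0$ can only lower the probability of each forbidden event. Hence $p_T\ge q_s(1-Q)$, where
\begin{equation}\label{eq:Q}
Q=\sum_{|S|=s+1}q^{u(S)}+\theta\sum_{|S|=s}q^{u(S)}.
\end{equation}
Here the sums run over the sets $S$ of the forbidden events with $|S\cap T|\ge2$, and $u(S)$ is the number of pairs of $S$ outside $\Gamma$.

\smallskip
\noindent\textbf{Step 3: Estimating $Q$.}
The graph $\Gamma$ has maximum degree at most $2\Delta$. Group the sets $S$ according to the number $j+1$ of components of $\Gamma[S]$. One component contains $S\cap T$, so there are $O(n^j\Delta^{s+1})$ sets in each group. Writing $i=|S|-j$, we have $i\ge2$ and
\[
u(S)\ge\binom{|S|}2-\binom i2.
\]

Tested sets contain no edge of $J$. So, by parts (ii) and (iii) of Lemma~\ref{lem:local}, the terms with $u(S)=0$ contribute at most $\theta$ to $Q$. The other terms with $j=0$ contribute $O(\Delta^{s+1}q)=o(1)$.

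The terms with $j\ge1$ and $|S|=s+1$ have $2\le i\le s$. By~\eqref{eq:extension} they contribute $O(\Delta^{s+1}n^{-1/2})=o(1)$.

The terms with $j\ge1$ and $|S|=s$ have $2\le i\le s-1$. As $q\ge n^{-2/s}$,
\[
\theta n^{s-i}q^{\binom s2-\binom i2}
=2\Lambda n^{1-i}q^{-\binom i2}
\le2\Lambda n^{-(i-1)(s-i)/s}\le2\Lambda n^{-1/3}.
\]
These terms therefore contribute $O(\Delta^{s+1}\Lambda n^{-1/3})=o(1)$.

Altogether $Q\le\theta+o(1)<1/2$. Thus $p_T>q_s/2$, and the step was not bad.
\end{proof}

\subsection{Matchings after vertex deletions}

We need a form of the spread lemma~\cite{ALWZ,FKNP} in which every missing element costs a further exponential factor. It follows from the minimal-fragment argument of Park and Pham~\cite{PP}, with rounds repeated as in the work of Bell~\cite{Bell}. We include the short proof. Yan~\cite{Yan2} proved a bound of this shape for clique packings in the unconditioned random graph.

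\begin{lemma}\label{lem:fragments}
Put $K=64e^6$. Let $M$ be a random subset of a finite set $\Omega$ such that $|M|\le n$ always, and $\Prob(S\subseteq M)\le\kappa^{|S|}$ for every $S\subseteq\Omega$. Let $R\ge\log_2n+1$ and $t\ge1$ be integers. Let $\Omega_\pi$ contain each element of $\Omega$ independently with probability $\pi\ge2KR\kappa$. Then, with probability at least $1-e^{-Rt}$, some possible value $M_0$ of $M$ satisfies $|M_0\setminus\Omega_\pi|<t$.
\end{lemma}

\begin{proof}
We may assume that $\Omega_\pi$ contains $2R$ independent random sets of density $K\kappa$. We use one of them in each round. Define the \emph{cost} of a family $\cU$ to be $\sum_{U\in\cU}\kappa^{|U|}$. We maintain a family $\cF$ of sets of size at most $\ell$, starting with the possible values of $M$ and with $\ell=n$. The process stops as soon as $\ell<t$.

Let $W$ be the random set of the current round. For $S\in\cF$, let $T(S)$ be a smallest set of the form $S'\setminus W$ with $S'\in\cF$ and $S'\subseteq S\cup W$. Note that $T(S)\subseteq S$. Let $\cU$ be the family of sets $T(S)$ with more than $\ell/2$ elements.

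We bound the expected cost of $\cU$. For each $Z\subseteq\Omega$ that contains a member of $\cF$, fix such a member $S_Z$. If $T\in\cU$ and $Z=W\cup T$, then minimality gives $T=S_Z\setminus W$. Thus each $Z$ arises from at most $2^\ell$ pairs $(W,T)$. Writing $\nu$ for the distribution of $W$, we also have $\nu(W)\kappa^{|T|}\le\nu(Z)K^{-|T|}$. So the expected cost is at most $2^\ell K^{-\ell/2}$.

Call the round \emph{successful} if the cost of $\cU$ is at most $4^{-\ell}$. By Markov's inequality, a round fails with conditional probability at most $e^{-3\ell}\le e^{-3t}$. After a failure we change nothing. After a success we discard $\cU$, replace $\cF$ by the family of the other sets $T(S)$, and replace $\ell$ by $\lfloor\ell/2\rfloor$. At most $R$ successes are needed. The probability that the process has not stopped after $2R$ rounds is therefore at most $\binom{2R}Re^{-3Rt}\le e^{-Rt}$.

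Suppose that it stops. Every possible value of $M$ contains a member of $\cF$ or a discarded set. The discarded sets have total cost at most $\sum_{\ell\ge1}4^{-\ell}<1$, so with positive probability $M$ contains none of them. Hence $\cF$ has a member $S$, and $|S|<t$. By construction, $S\cup\Omega_\pi$ contains a possible value of $M$.
\end{proof}

\begin{lemma}\label{lem:matching}
Let $\cK$ be typical, let $U\supseteq I$ be a fixed vertex set, and fix $\varepsilon>0$. With high probability, uniformly in $\cK$ and $U$, the following holds. For every $X\subseteq U$ with $|X|\le2\beta n$ and $s\mid|U\setminus X|$, the hypergraph $\cH[U\setminus X]$ has a matching that misses at most $s\lfloor\varepsilon|X|\rfloor$ vertices.
\end{lemma}

\begin{proof}
Fix $X$, and note that $|I\setminus X|\ge\beta n$. Put $b=\beta n/(2s)$. We construct a random partition $M$ of $U\setminus X$ into admissible sets.

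While some vertex outside $I$ is unused, take the smallest such vertex and choose $s-1$ companions for it, one at a time. If more than $b$ vertices outside $I$ are unused at the start of the step, the companions are drawn from these vertices. Otherwise they are drawn from the unused vertices of $I$. Each companion is uniform among the candidates at $J$-distance greater than $s$ from the vertices already in the set.

The distance condition excludes at most $s(\Delta+1)^s=o(n)$ vertices, and these steps use at most $(s-1)b$ vertices of $I$. So each choice has at least $b/2$ options. At the end, $sN$ vertices of $I$ remain for some integer $N\ge b$. We partition them uniformly at random into $s$-sets.

A set that is not contained in $I$ can only be chosen in the step led by its smallest vertex outside $I$. Its conditional probability in that step is at most $(s-1)!(2/b)^{s-1}$. The final partition contains $i$ prescribed sets with conditional probability at most
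\[
\prod_{u=0}^{i-1}\binom{s(N-u)-1}{s-1}^{-1}
\le\prod_{u=0}^{i-1}(N-u)^{1-s}\le(e/N)^{(s-1)i}.
\]
Hence $\Prob(S\subseteq M)\le\kappa^{|S|}$ for every family $S$, where $\kappa=C_1n^{1-s}$ and $C_1$ depends only on $s$ and $\beta$.

Apply Lemma~\ref{lem:fragments} with $R=\lfloor\Lambda/(2KC_1)\rfloor$ and $t=\lfloor\varepsilon|X|\rfloor+1$. Since $R/\log n\to\infty$, the probability that some $X$ fails is at most
\[
\sum_{x\ge0}n^xe^{-R(\lfloor\varepsilon x\rfloor+1)}
\le e^{-R/2}\sum_{x\ge0}\bigl(ne^{-\varepsilon R/2}\bigr)^x=o(1).\qedhere
\]
\end{proof}

\subsection{Constructing the colouring}

\begin{proof}[Proof of Proposition~\ref{prop:flexible}]
Take $\beta$ from Lemma~\ref{lem:large}. We may assume that $\delta<1$. For a family $\cP$ of disjoint cliques of $H$, each with more than $s$ vertices, put
\begin{equation}\label{eq:kP}
k(\cP)=|\cP|+\Bigl\lceil\frac{n-|\bigcup\cP|}s\Bigr\rceil.
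\end{equation}
Taking $\cP$ to consist of the classes of size greater than $s$ in an optimal colouring shows that $\chi(G)\ge\min_\cP k(\cP)$.

The cliques with more than $s$ vertices are determined by $\cK$. We can therefore choose a minimizer $\cP$ as a function of $\cK$. Let $U=[n]\setminus\bigcup\cP$, and note that $U\supseteq I$. By Lemmas~\ref{lem:large}, \ref{lem:coupling} and~\ref{lem:matching}, we may assume that $\cK$ is typical, that all members of $\cH$ are cliques of $H$, and that the conclusion of Lemma~\ref{lem:matching} holds with $\varepsilon=\delta/(2s^2)$.

Since $\varepsilon s<1$, deleting any fewer than $s$ vertices from $U$ so as to make its size divisible by $s$ leaves a set with a perfect matching in $\cH$. In particular, $U$ contains an $s$-clique. Let $X_0$ be a subset of this clique whose size is the remainder of $|U|$ modulo $s$. Put $F=U\setminus X_0$ and $k_F=|F|/s$. Then $F$ splits into $k_F$ cliques of size $s$. Together with $\cP$, and with $X_0$ if it is nonempty, they form a colouring of $G$ with $k(\cP)$ classes. This colouring is optimal, and $|F|\ge\beta n$.

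Finally, let $X\subseteq F$ with $|X|=st\le\beta n$ and $t\ge1$. Then $|X\cup X_0|\le2st\le2\beta n$. So $F\setminus X$ has a matching in $\cH$ that misses $sg$ vertices, for some $g\le2\varepsilon st$. Making these vertices singleton classes gives
\[
\chi(G[F\setminus X])\le k_F-t+(s-1)g\le k_F-(1-\delta)t.\qedhere
\]
\end{proof}

\section{From colourings to exact list colourings}\label{sec:exact}

We now prove Theorem~\ref{thm:exact}. No randomness is assumed of $G$ in this section.

\subsection{A weighted colouring lemma}

We use the following lemma of Wang and Zeng, which they derived from Kahn's theorem on fractional matchings.

\begin{lemma}[Wang and Zeng~{\cite[Lemma~4.1]{WZ}}]\label{lem:WZ}
Given an integer $s\ge1$ and $\varepsilon>0$, there is $\delta'>0$ for which the following is true. Consider a graph on $N$ vertices with lists of size $D\ge1$, such that no colour is in more than $sD$ lists and any set of more than $\delta'D$ vertices contains an independent $s$-set. Then some set of at least $(1-\varepsilon)N$ vertices can be properly coloured from the lists.
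\end{lemma}

With a little slack, all vertices can be coloured. As in~\cite{WZ}, we finish by using colours reserved at random.

\begin{lemma}\label{lem:weighted}
For every integer $s\ge1$, every $C\ge1$ and every $\sigma\in(0,1)$, there is $\delta>0$ such that the following holds for large $n$. Let $G$ be a graph on at most $n$ vertices in which any set of more than $\delta n$ vertices contains an independent $s$-set. Let $L$ be a list assignment with lists of size at most $n$. Suppose there are weights $x(v,c)\in[0,C/n]$, for $c\in L(v)$, such that
\[
\sum_cx(v,c)\ge1\quad\text{for every }v,
\qquad
\sum_vx(v,c)\le s-\sigma\quad\text{for every }c.
\]
Then $G$ has an $L$-colouring.
\end{lemma}

\begin{proof}
Put $D_0=n/C$ and $\rho=\sigma/(4s)$. Keep each colour $c$ in the list of each vertex $v$ with probability $D_0x(v,c)$, and reserve each colour with probability $\rho$, all independently. There are at most $n^2$ colours. By the Chernoff bound, some outcome has the following properties:
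\begin{itemize}
\item each vertex keeps at least $D=\lceil(1-2\rho)D_0\rceil$ unreserved colours;
\item each vertex keeps at least $\rho D_0/2$ reserved colours;
\item each colour is kept at most $(s-\sigma/2)D_0\le sD$ times.
\end{itemize}
Take $\delta'$ from Lemma~\ref{lem:WZ} with $\varepsilon=\rho/(2C)$, and put $\delta=\delta'/(2C)$. Then $\delta'D\ge\delta n$. Using $D$ kept, unreserved colours at each vertex, we can therefore colour all but at most $\rho D_0/2$ vertices. The others greedily receive distinct reserved colours.
\end{proof}

\subsection{Removing the error term}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Choose constants
\[
1/n_0\ll\delta\ll\zeta\ll\eta\ll\gamma\ll\beta,\ 1/s,\ 1/B,
\]
each sufficiently small in terms of those to its right. Note that $k_F\ge\beta n/s$. Give every vertex a list of $k$ colours.

\smallskip
\noindent\textbf{Step 1: Removing classes with a common colour.}
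While some class outside $F$ has a colour common to all its lists, give it that colour, remove the class, and delete the colour from all other lists. Let $P_1,\dots,P_a$ be the classes outside $F$ that remain. Put
\[
W=F\cup P_1\cup\dots\cup P_a,\qquad m=a+k_F.
\]
Each remaining list has at least $m$ colours. Shorten the lists to size exactly $m$, and call them $L(v)$. It suffices to find an $L$-colouring of $G[W]$.

We have $\beta n/s\le m\le n$, and (a) gives
\begin{equation}\label{eq:W}
|W|\le sm+a+\delta n.
\end{equation}
For a colour $c$, let $W_c=\{v\in W:c\in L(v)\}$. Each $W_c$ misses at least one vertex of every $P_i$.

Call $c$ \emph{popular} if $|F\setminus W_c|\le\eta n$, and \emph{rare} otherwise. Let $\Pi$ be the set of popular colours, and let $r(v)$ be the number of rare colours in $L(v)$. Put
\[
Y=\{v\in W:r(v)\ge\zeta n\}.
\]

\smallskip
\noindent\textbf{Step 2: The case $|Y|\ge a+\zeta n$.}
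Put $\theta=\eta/(4s)$. For $c\in L(v)$, define
\[
x(v,c)=\frac1m\cdot
\begin{cases}
1&\text{if }v\notin Y,\\
1+\theta&\text{if }v\in Y\text{ and }c\text{ is rare},\\
1-\theta\zeta&\text{if }v\in Y\text{ and }c\text{ is popular}.
\end{cases}
\]
Every weight is at most $2s/(\beta n)$. The weights at each vertex sum to at least one, since $r(v)\ge\zeta m$ for $v\in Y$.

If $c$ is rare, then~\eqref{eq:W} gives $|W_c|\le sm-(\eta-\delta)n\le(s-\eta/2)m$. Hence
\[
\sum_vx(v,c)\le(1+\theta)(s-\eta/2)\le s-\eta/4.
\]
If $c$ is popular, write $|W\setminus W_c|=a+z$, where $z\ge0$. Then $|W_c|\le sm+\delta n-z$ and $|W_c\cap Y|\ge\zeta n-z$. Hence
\[
m\sum_vx(v,c)=|W_c|-\theta\zeta|W_c\cap Y|
\le sm-(\theta\zeta^2-\delta)n
\le(s-\theta\zeta^2/2)m.
\]
By (b) and Lemma~\ref{lem:weighted} with $\sigma=\theta\zeta^2/2$, the graph $G[W]$ has an $L$-colouring.

\smallskip
\noindent\textbf{Step 3: The structure of the lists in the other case.}
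From now on assume that $|Y|<a+\zeta n$. Some vertex of $W$ lies outside $Y$, so $|\Pi|\ge m-\zeta n$. Counting occurrences of popular colours on $F$ gives $|\Pi|(|F|-\eta n)\le m|F|$, and thus $|\Pi|\le m+\gamma n/B$. It follows that
\begin{equation}\label{eq:missing}
|\Pi\setminus L(v)|\le r(v)+\gamma n/B\qquad\text{for every }v\in W.
\end{equation}

Let $Z=\{v\in W:r(v)\ge\gamma n\}$, a subset of $Y$. Each popular colour is missing from some list in $P_i$, and $|P_i|\le B$. So~\eqref{eq:missing} gives
\[
\sum_{v\in P_i}r(v)\ge m-2\gamma n.
\]
Therefore every $P_i$ meets $Z$. Let $Z_1$ be the set of vertices that are the only member of $Z$ in some $P_i$, and let $Z_2=Z\setminus Z_1$. Then $|Z_1|\le a$, and
\begin{equation}\label{eq:Z1}
r(v)\ge m-(B+1)\gamma n\ge a+\gamma n\qquad\text{for every }v\in Z_1.
\end{equation}
Since $|Z|<a+\zeta n$, fewer than $\zeta n$ of the classes $P_i$ contain two or more vertices of $Z$. Hence $|Z_2|\le2\zeta n$.

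Finally, put $j=\max\{0,m-|\Pi|\}$. Then $j\le\zeta n$, and $r(v)\ge j$ for every $v\in W$.

\smallskip
\noindent\textbf{Step 4: Saving $j$ classes.}

\begin{claim}\label{clm:save}
There is a set $X\subseteq F$ with $|X|\le2sj$ that can be properly coloured with rare colours from its lists, and such that $\chi(G[F\setminus X])\le k_F-j$.
\end{claim}

\begin{proof}
If $j=0$, take $X=\varnothing$. If $s\le2$, let $X$ be the union of any $j$ classes of $F$. A complete $j$-partite graph with parts of size at most two has choice number $j$~\cite{ERT}, so $X$ can be coloured with rare colours.

Now let $s\ge3$ and $j\ge1$. Put $t=\lceil(1+\eta)j\rceil\le2j$ and $f=|F|$. As $(1-\delta)t\ge j$, condition (d) shows that it suffices to colour exactly $st$ vertices of $F$ with rare colours.

Call a rare colour \emph{wide} if it appears in at least $\eta^2f/(8s)$ lists on $F$, and \emph{narrow} otherwise. Let $h$ be the number of wide colours. Since $\eta^2f/(8s)-st>\delta n$, condition (b) lets us greedily assign disjoint independent $s$-sets in $F$ to $\min\{h,t\}$ wide colours, each set consisting of vertices that have its colour in their lists. If $h\ge t$, we are done. So assume that $h\le t-1<(1+\eta)j$.

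We now colour single vertices of $F$ with distinct narrow colours, until $st$ vertices have been coloured or no further step is possible. Suppose that the process stops early. Then more than $f-st$ vertices of $F$ are uncoloured. Each has at least $j$ rare colours, and all of these are wide or already used. A rare colour appears in at most $(1-\eta)f$ lists on $F$, and fewer than $st$ narrow colours have been used. Counting incidences gives
\[
j(f-st)\le h(1-\eta)f+st\cdot\frac{\eta^2f}{8s}
\le\Bigl(1-\eta^2+\frac{\eta^2}4\Bigr)jf.
\]
This is impossible, because $st\le2s\zeta n\le\eta^2f/2$.
\end{proof}

\noindent\textbf{Step 5: Finishing the colouring.}
Colour $X$ as in the claim. This uses at most $2s\zeta n$ rare colours. Next give distinct unused rare colours to the vertices of $Z_2\setminus X$, and then to those of $Z_1$. The first is possible because $\gamma n>(2s+2)\zeta n$, and the second by~\eqref{eq:Z1}.

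No popular colour has been used so far. By~\eqref{eq:missing}, each uncoloured vertex misses at most $2\gamma n$ popular colours. So, for any independent set of uncoloured vertices, all but at most $2B\gamma n$ popular colours lie in all its lists. Since $|\Pi|-2B\gamma n\ge a$, we can greedily give distinct popular colours to the $a$ sets $P_i\setminus Z$. Let $\Pi'$ be the set of popular colours that remain. Then $|\Pi'|\ge k_F-j$.

By the claim, the uncoloured vertices of $F$ split into at most $k_F-j$ independent sets. Join such a set to a colour of $\Pi'$ if the colour lies in all its lists. Each set is joined to at least $|\Pi'|-2B\gamma n\ge\eta n$ colours. By the definition of popularity, each colour is joined to all but at most $\eta n$ of the sets.

Thus a nonempty family of at most $\eta n$ sets has at least $\eta n$ neighbours, while any larger family has all of $\Pi'$ as its neighbourhood. Hall's theorem gives the sets distinct colours from $\Pi'$, which completes the $L$-colouring.
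\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Condition (b) is supplied by a standard consequence of Janson's inequality.

\begin{lemma}[see~{\cite[Lemma~5.1]{WZ}}]\label{lem:hereditary}
Fix $s\ge2$ and $\delta>0$. If $qn^{2/s}\to\infty$, then with high probability any set of at least $\delta n$ vertices of $G(n,p)$ contains an independent $s$-set.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=G(n,p)$. Take $\beta$ from Lemma~\ref{lem:large} if $s\le2$, and from Proposition~\ref{prop:flexible} if $s\ge3$. Take $\delta$ from Theorem~\ref{thm:exact} with $B=s+2$. The following statements hold with high probability.

By Lemma~\ref{lem:large}(i), we have $\alpha(G)\le B$, and at most $(s+2)\log n$ vertices lie in independent sets of size $s+2$. So every colouring satisfies (a). Condition (b) is trivial for $s=1$ and follows from Lemma~\ref{lem:hereditary} for $s\ge2$.

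If $s\le2$, take any optimal colouring, and let $F$ be the union of its classes of size at most $s$. Then $F\supseteq I$, so (c) holds by Lemma~\ref{lem:large}(ii), and (d) is automatic. If $s\ge3$, Proposition~\ref{prop:flexible} provides an optimal colouring and a set $F$ satisfying (c) and (d).

In both cases Theorem~\ref{thm:exact} applies with $k=\chi(G)$. Hence $\ch(G)\le\chi(G)$, as required.
\end{proof}

\section{Concluding remarks}

We end with a consequence of Theorem~\ref{thm:main} and with the cases that it leaves untreated.

\medskip
\noindent\textbf{The distribution of the choice number.}
For $s\ge3$, our proof shows that $\ch(G(n,p))$ and $\chi(G(n,p))$ are both equal to the minimum of~\eqref{eq:kP} with high probability.

Exact equality also transfers limit laws from $\chi$ to $\ch$. Let $s\ge2$ and
\[
n^{-2/s}(\log n)^{1/\binom s2}\ll q\ll n^{-2/(s+1)},
\]
and put $\mu=\binom n{s+1}q^{\binom{s+1}2}$. Yan~\cite{Yan2} proved that $s(\chi-\E\chi)/\sqrt\mu$ converges in distribution to a standard normal variable. By Theorem~\ref{thm:main}, so does $s(\ch-\E\chi)/\sqrt\mu$.

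\medskip
\noindent\textbf{The remaining windows.}
In the range~\eqref{eq:windows}, conditions (a), (b) and (c) of Theorem~\ref{thm:exact} hold with $s=r$, where $F$ is the union of the classes of size at most $r$ in an optimal colouring. Only (d) is missing. Below the factor threshold some vertices lie in no independent $r$-set, so the lower bound from~\eqref{eq:kP} need not be attained. Closing the windows by our method would require an exact and robust description of optimal clique packings in that range.

\medskip
\noindent\textbf{Sparser graphs.}
Our argument relies on an optimal colouring that has many classes of a size for which independent sets are abundant. For $p=n^{-c}$ with $0<c<1$, one does not expect such a colouring to exist, and Question~\ref{q:aks} appears to need a different approach there.

\end{document}
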